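\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\title[Random Edge Ideals]{Projective Dimension, Regularity, and Independence Complex Homology of Random Graphs and Clutters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Projective dimension, regularity, independence complex, graph domination, random graph, edge ideal}
\subjclass[2020]{13D02, 13F55, 05C69, 05C80, 05E45}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\lk}{lk}
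\DeclareMathOperator{\rank}{rank}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
We determine asymptotically the depth and the regularity of the edge ideal of a random graph or random uniform clutter. The results hold over all fields at once, at every density from large constant average degree to constant edge probability. The depth is asymptotic to the independent domination number, and the regularity to the lower bound given by induced matchings. In particular, the independence complex of almost every graph has all of its integral homology in degrees $(1+o(1))\log_2 n$, and it is twice as highly connected as domination bounds guarantee.
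\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph on $n$ vertices, with edge ideal $I(G)\subseteq S={\bf k}[x_1,\ldots,x_n]$ and independence complex $\ind(G)$. Write $\pd(G)$, $\depth(G)$ and $\reg(G)$ for the invariants of $S/I(G)$. When $G$ has no isolated vertices, Dao and Schweig \cite{ds} prove that
\begin{equation}\label{dsbound}
n-i(G)\le \pd(G)\le n-\max\{\epsilon(G),\tau(G)\},
\end{equation}
and they deduce vanishing theorems for the homology of $\ind(G)$. Here $i(G)$ is the independent domination number, $\epsilon(G)$ is the edgewise domination number, and $\tau(G)$ is the largest number of vertices needed to dominate an independent set.

For most graphs these bounds are far apart: $i(G)$ is about $\log_2 n$, while $\epsilon(G)$ and $\tau(G)$ are at most about half of that. There is a similar gap for the regularity, which lies between the induced matching number, about $\log_2 n$, and the independence number, about $2\log_2 n$. This suggests the following.

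\begin{question}\label{mainq}
What are the depth and the regularity of a typical edge ideal? In which degrees does a typical independence complex have homology?
\end{question}

We answer this asymptotically, and we do so for squarefree monomial ideals generated in any fixed degree $s\ge2$. Let $G=G_s(n,p)$ be the random clutter on $n$ vertices in which each $s$-set is an edge independently with probability $p$. Put $w=-\log(1-p)$, let $L\in(0,n)$ be the solution of
\begin{equation}\label{defL}
\frac{wL^{s-1}}{(s-1)!}=\log\frac nL,
\end{equation}
and set
\[
D=\frac nL,\qquad \Lambda=\log D,\qquad \zeta=\frac{2s(\log\Lambda)^2}{\Lambda}.
\]
As the average degree grows, $\zeta$ tends to $0$, and for graphs $L\sim \log(np)/w$. We write ``w.h.p.'' for ``with probability tending to $1$ as $n\to\infty$.''

\begin{theorem}\label{maindepth}
For each $s\ge2$ there is a constant $d_0$ such that if $d_0n^{1-s}\le p\le0.99$, then w.h.p.\ $G=G_s(n,p)$ satisfies, over every field,
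\[
(1-2\zeta)L-1\ \le\ n-\pd(G)\ \le\ i(G)\ \le\ (1+2\zeta)L+s+1.
\]
\end{theorem}

\begin{theorem}\label{mainreg}
Put $R=\frac{s-1}{s}\,s^{1/(s-1)}L$. For each $s\ge2$ and $\eps>0$ there is a constant $d_0$ such that if $d_0n^{1-s}\le p\le0.99$, then w.h.p.\ $G=G_s(n,p)$ satisfies, over every field,
\[
(1-\eps)R\ \le\ (s-1)\nu(G)\ \le\ \reg(G)\ \le\ (1+\eps)R,
\]
where $\nu(G)$ is the induced matching number.
\end{theorem}

The main content is the first inequality of Theorem \ref{maindepth} and the last inequality of Theorem \ref{mainreg}. The Krull dimension of $S/I(G)$ is the independence number, which is known to be about $s^{1/(s-1)}L$ (see \cite{frieze}, \cite{ks}). So, as the average degree grows,
\[
\depth\sim s^{-1/(s-1)}\dim \qquad\text{and}\qquad \reg\sim\frac{s-1}{s}\dim .
\]
For graphs, both are half the dimension. For instance, the depth and the regularity of $G_2(n,d/n)$ are both about $n(\log d)/d$ when $d$ is a large constant. For $s\ge3$ and constant $p$ we get the exact formula $\pd(G)=n-i(G)$ for most $n$ (Corollary \ref{exact}). For the uniform distribution on graphs we get the following.

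\begin{corollary}\label{almostall}
Almost every graph $G$ on $n$ vertices has these properties.
\begin{enumerate}
\item Over every field, $\pd(G)=n-i(G)+O((\log\log n)^2)$ and $\reg(G)=(1+o(1))\log_2n$.
\item The complex $\ind(G)$ is $(1-o(1))\log_2n$-connected. Its reduced integral homology is nonzero and lies in degrees $(1+o(1))\log_2n$.
\end{enumerate}
\end{corollary}

Earlier sharp results concern graphs so dense that $\ind(G)$ has bounded dimension. If $1-p=n^{-\alpha}$ with $1/(d+1)<\alpha<1/d$, Kahle \cite{k09}, \cite{k14} shows that the rational homology of $\ind(G)$ is concentrated in degree $d$. In the same range, following work of Erman and Yang \cite{ey}, Dochtermann and Newman \cite{dn} determine the regularity over every field and the depth over $\mathbb Q$. Over other fields their bounds on the depth differ by a factor of about two. Banerjee and Yogeshwaran \cite{by} study these invariants for $p=d/n$ through local weak convergence. To our knowledge, the asymptotics above were not known in any part of our range.

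The two standard tools for proving vanishing do not give Theorem \ref{maindepth}. Domination bounds such as \eqref{dsbound} and the total domination bound in \cite{mesh} lose a factor of two. Spectral arguments (see \cite{abm}, \cite{k14}) apply only in characteristic zero, and Betti numbers of edge ideals do depend on the characteristic (see \cite{katzman}, \cite{bey}). We use a rank argument instead. The vertices are divided into blocks, and only faces with at most one vertex per block are kept. Each new vertex then kills a definite fraction of the existing homology, up to error terms that are Betti numbers of smaller complexes of the same kind. We impose the edges at the new vertex one set of blocks at a time. This keeps the errors from compounding, even when the dimension is linear in $n$.

Section \ref{background} fixes notation. Section \ref{general} proves the general estimate just described, and Section \ref{domination} derives Theorem \ref{maindepth} from it. Section \ref{regularity} proves Theorem \ref{mainreg} by an independent argument. Section \ref{homology} gives the consequences for independence complexes, and Section \ref{remarks} lists some questions that remain open.

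\section{Preliminaries}\label{background}

\subsection{Graphs and Clutters}

An \emph{$s$-uniform clutter} $G$ is a family of $s$-subsets, called edges, of a finite vertex set. A set of vertices is \emph{independent} if it contains no edge, and $\ind(G)$ is the complex of independent sets. The edge ideal $I(G)$ is its Stanley--Reisner ideal. We write $i(G)$ for the least size of a maximal independent set, so that $n-i(G)$ is the big height of $I(G)$. An \emph{induced matching} is a family of disjoint edges whose union contains no other edge, and $\nu(G)$ is the largest size of one.

From now on $s$ is fixed and $d_0n^{1-s}\le p\le 0.99$. Then $p\le w\le5p$, and \eqref{defL} shows that $L\to\infty$ as $n\to\infty$. Since $\Lambda D^{s-1}=wn^{s-1}/(s-1)!$, we can make $D$ and $\Lambda$ as large as we wish by increasing $d_0$. We assume without further comment that $d_0$, and then $n$, are large enough. For integers $x\ge s$, equation \eqref{defL} gives
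\begin{equation}\label{binom}
\Lambda\Big(\frac{x-s}{L}\Big)^{s-1}\le w\binom{x}{s-1}\le\Lambda\Big(\frac xL\Big)^{s-1}.
\end{equation}

\subsection{Algebra and Topology}

Every complex contains the empty face. We index homology by the number of vertices in a face:
\[
\cH_k(X)=\tilde H_{k-1}(X;{\bf k}),\qquad h_k(X)=\dim_{\bf k}\cH_k(X),
\]
and similarly for pairs. Thus $h_0(\{\emptyset\})=1$, and $h_k=0$ for $k<0$. We use Hochster's formulas for Betti numbers and local cohomology, together with the Auslander--Buchsbaum formula (see \cite{ms}).

\begin{theorem}[Hochster]\label{hochster}
Let $X$ be a complex on a ground set of size $n$, with Stanley--Reisner ideal $I_X$. Then $\beta_{u-j,u}(S/I_X)=\sum_{|W|=u}h_j(X[W])$. Moreover,
\begin{align*}
\reg S/I_X&=\max\{j: h_j(X[W])\ne0\text{ for some }W\},\\
n-\pd S/I_X=\depth S/I_X&=\min\{|\tau|+j:\tau\in X,\ h_j(\lk_X\tau)\ne0\}.
\end{align*}
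\end{theorem}

Taking $\tau$ to be a facet gives $\depth(G)\le i(G)$. An induced matching induces a join of boundaries of simplices, which gives the familiar bound $\reg(G)\ge(s-1)\nu(G)$ (due to Katzman \cite{katzman} for graphs).

\begin{observation}\label{tools}
\begin{enumerate}
\item If $X$ has a ground set of size $u$ and its minimal non-faces have at most $s$ elements, then $h_j(X)=0$ for $j>\frac{s-1}{s}u$.
\item Suppose every intersection of one or more of $X_1,\ldots,X_g$ has $h_j=0$ for all $j>x$. Then their union has $h_j=0$ for all $j>x+g-1$.
\end{enumerate}
\end{observation}

\begin{proof}
If $h_j(X)\ne0$ then $\beta_{u-j,u}\ne0$, so $u\le s(u-j)$ by the Taylor resolution. The second claim follows from the Mayer--Vietoris sequence by induction on $g$.
\end{proof}

\section{A General Bound for Random Partite Complexes}\label{general}

This section contains the estimate behind all of our lower bounds on depth. Let $V_1,\ldots,V_r$ be disjoint sets of size $m$, called \emph{blocks}. A \emph{partial transversal} is a subset of their union with at most one element in each block. Its \emph{type} is the set $J\subseteq[r]$ of indices of the blocks it meets. The following is a partite form of the multi-parameter model of Costa and Farber \cite{cf}.

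\begin{definition}
Let $w_J\ge0$ be real numbers, called \emph{rates}, indexed by the nonempty sets $J\subseteq[r]$, with $w_J=0$ for $|J|>s$. Declare each partial transversal of type $J$ \emph{forbidden} with probability $1-e^{-w_J}$, all independently. The associated \emph{random partite complex} consists of the partial transversals that contain no forbidden set. The \emph{load} of $V_i$ is $\lambda_i=\sum_{J\ni i}w_J$.
\end{definition}

Fix $m\ge1$, $\lambda>0$ and $0<\eta\le1/2$, and put
\[
\xi=\exp\big(-me^{-\lambda/(1-\eta)}\big),\qquad C=1+m+2\lambda m^{2s-1}.
\]
The \emph{potential} of a random partite complex is
\[
\Phi=\sum_{i=1}^rf_i,\qquad\text{where}\quad f_i=\exp\Big(\frac{\lambda_i-\lambda}{s\log(1/\eta)}\Big).
\]
It depends only on the rates, and it is small when every load is well below $\lambda$.

\begin{theorem}\label{meta}
Let $X$ be a random partite complex on $r$ blocks with potential at most $\Phi$, and let $a$ be an integer.
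\begin{enumerate}
\item Over any fixed field, $\E\,h_{r-a}(X)\le C^r\xi^{a-\Phi}$.
\item The probability that $h_{r-a}(X)\ne0$ over some field is at most $(3C^2)^r\xi^{a-1-\Phi}$.
\end{enumerate}
\end{theorem}

The proof needs two lemmas. In the first, $X$ is a fixed complex of partial transversals, and $\cA$ is the set of all partial transversals of one nonempty type. For $\cB\subseteq\cA$, let $X(\cB)$ be the subcomplex of faces that contain no member of $\cA\setminus\cB$.

\begin{lemma}\label{restrict}
Let $\phi$ be a linear map defined on $\cH_k(X)$, and fix $\cB\subseteq\cA$. Obtain $\cS$ from $\cA$ by deleting each member of $\cA\setminus\cB$ with probability $\theta$. Let $\rho$ be the rank of $\phi$ on the image of $\cH_k(X(\cS))$. Then
\[
\E\rho\ge(1-\theta)\rank\phi-\theta|\cA|^2\,h_{k-1}(X(\cB)).
\]
\end{lemma}

\begin{proof}
Write $X^e=X(\cB\cup\{e\})$ and $h=h_{k-1}(X(\cB))$. A face contains at most one member of $\cA$, so
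\[
\cH_k(X,X(\cB))=\bigoplus_{e\in\cA\setminus\cB}\cH_k(X^e,X(\cB)).
\]
For $z\in\cH_k(X)$, let $z_e$ be the components of its image in this sum. Let $\partial_e$ be the connecting map from the summand indexed by $e$ to $\cH_{k-1}(X(\cB))$. The classes $z$ with $\partial_ez_e=0$ for all $e$ form a subspace of codimension at most $|\cA|h$. For such a $z$, each $z_e$ lifts to $\cH_k(X^e)$, and subtracting these lifts from $z$ leaves a class that comes from $X(\cB)$. So $z$ is a sum of classes coming from the complexes $X^e$ with $e\in\cA$.

Hence the image of $\phi$ has a basis in which all but at most $|\cA|h$ vectors come from some $X^e$. A vector that comes from $X^e$ also comes from $X(\cS)$ if $e\in\cS$, which has probability at least $1-\theta$. The other vectors come from $X(\cS)$ if $\cS=\cA$, which has probability at least $1-\theta|\cA|$. Summing over the basis proves the lemma.
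\end{proof}

Now let $X$ be as in Theorem \ref{meta}, with $r\ge1$. Number the blocks so that $V_r$ has the largest load, and put $f=f_r$. Let $\cF$ record which subsets of $V_1\cup\cdots\cup V_{r-1}$ are forbidden, and let $X'$ be the part of $X$ on these blocks. For $v\in V_r$, let $X_v$ consist of the faces of $X'$ that contain no nonempty $e$ with $e\cup\{v\}$ forbidden. If $\{v\}$ is not forbidden, then $X_v$ is the link of $v$.

Both $X'$ and $X_v$ are random partite complexes on $r-1$ blocks, with rates $w_J$ and $w_J+w_{J\cup\{r\}}$ respectively. Neither has a load larger than the corresponding load of $X$, so both have potential at most $\Phi-f$. Let $N$ be the quotient of $\cH_k(X')$ by the images of the spaces $\cH_k(X_v)$ with $\{v\}$ not forbidden. The long exact sequence of the pair $(X,X')$ gives
\begin{equation}\label{les}
h_k(X)\le\dim N+\sum_{v\in V_r}h_{k-1}(X_v).
\end{equation}

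\begin{lemma}\label{oneblock}
There are numbers $c_J\ge0$ with $\sum_Jc_J\le2\lambda m^{2s-1}$, and random partite complexes $Y_J$ on $r-1$ blocks with potential at most $\Phi$, coupled with $X$, such that over every field
\[
\E[\dim N\mid\cF]\le\xi^{1-f}h_k(X')+\sum_Jc_J\,\E[h_{k-1}(Y_J)\mid\cF].
\]
\end{lemma}

\begin{proof}
If $f\ge1$, this holds with an empty sum, since $\dim N\le h_k(X')$. So assume $f<1$, that is, $\lambda_r<\lambda$. All expectations in this proof are conditional on $\cF$.

Fix $v\in V_r$, and let $J$ run in a fixed order through the subsets of $[r-1]$ with $1\le|J|\le s-1$. Put $u_J=w_{J\cup\{r\}}$ and $q_J=e^{-u_J}$. Let $\cS_J$ be the family of sets $e$ of type $J$ for which $e\cup\{v\}$ is not forbidden. Form $\cB_J$ by keeping each member of $\cS_J$ independently with probability $\eta$. Given $\cB_J$, each other set of type $J$ lies in $\cS_J$ with probability
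\[
1-\theta_J=\frac{q_J(1-\eta)}{1-\eta q_J}=q_J\Big(1+\frac{\eta(1-q_J)}{1-\eta}\Big)^{-1}\ge e^{-u_J/(1-\eta)}.
\]
In particular $\theta_J\le2u_J$, so $\sum_J\theta_J\le2\lambda$.

We pass from $X'$ to $X_v$ one type at a time. At step $J$ the current complex $Z$ is replaced by $Z(\cS_J)$, and we set $Y_J=Z(\cB_J)$. Unconditionally, $Y_J$ is a random partite complex. Its rate at $J$ is $w_J+u_J+\log(1/\eta)$, and its other rates are at most those of $X_v$. So only the blocks indexed by $J$ can have a larger load than in $X$, and by at most $\log(1/\eta)$. Since $f_i\le f$ for all $i$, the potential of $Y_J$ is at most
\[
\Phi-f+(s-1)(e^{1/s}-1)f\le\Phi.
\]

Now reveal the vertices of $V_r$ in turn. Let $N_j$ be the quotient of $\cH_k(X')$ defined like $N$, but using only the first $j$ of them, and let $v$ be the $j$th. The pairs $(\cB_J,\cS_J)$ attached to $v$ are independent of each other, of $\cF$, and of the earlier vertices. We may therefore apply Lemma \ref{restrict} at each step, conditionally on the earlier choices and on $\cB_J$, with $\phi$ the natural map $\cH_k(Z)\to N_{j-1}$. If $\rho$ is the rank of $\cH_k(X_v)\to N_{j-1}$, we get
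\[
\E\rho\ge\Big(\prod_J(1-\theta_J)\Big)\E\dim N_{j-1}-\Theta,\qquad
\Theta=m^{2s-2}\sum_J\theta_J\,\E\,h_{k-1}(Y_J).
\]
Here $\Theta$ does not depend on $v$. Independently of all this, $\{v\}$ is not forbidden with probability $e^{-w_{\{r\}}}$, and then $\dim N_j=\dim N_{j-1}-\rho$. Otherwise $N_j=N_{j-1}$. Hence
\[
\E\dim N_j\le\big(1-e^{-\lambda/(1-\eta)}\big)\E\dim N_{j-1}+\Theta.
\]
After $m$ steps, $\E\dim N\le\xi h_k(X')+m\Theta$. Since $\xi\le\xi^{1-f}$, we can take $c_J=m^{2s-1}\theta_J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{meta}]
(1) We induct on $r$. For $r=0$ we have $X=\{\emptyset\}$ and the bound is clear. For $r\ge1$ put $k=r-a$, and combine \eqref{les} with Lemma \ref{oneblock}. Apply the inductive hypothesis to $X'$ with $a-1$, and to $X_v$ and $Y_J$ with $a$. This gives
\[
\E\,h_k(X)\le\xi^{1-f}\cdot C^{r-1}\xi^{a-1-\Phi+f}+(C-1)\,C^{r-1}\xi^{a-\Phi}=C^r\xi^{a-\Phi}.
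\]

(2) Following Hoffman, Kahle and Paquette \cite{hkp}, we use the fact that few primes can behave differently from $\mathbb Q$. Superscripts will denote the characteristic. Let $\cT(Z)$ be the set of primes modulo which the total boundary matrix of a complex $Z$ drops rank. Then $h^\ell_j(Z)=h^0_j(Z)$ for all $j$ whenever $\ell\notin\cT(Z)$.

For a complex on at most $r$ blocks, this matrix has at most $(m+1)^r$ columns, each of length at most $\sqrt r$. Every prime in $\cT(Z)$ divides a given nonzero minor of maximal size. So Hadamard's inequality gives $|\cT(Z)|\le F:=r(m+1)^r$. Put $h^*_j(Z)=\sum_{\ell\in\cT(Z)}h_j^\ell(Z)$. For any set $\cT$ of at most $F$ primes,
\begin{equation}\label{primes}
\sum_{\ell\in\cT}h_j^\ell(Z)\le h_j^*(Z)+Fh_j^0(Z).
\end{equation}

Keeping $F$ fixed, we show by induction on the number of blocks that
\begin{equation}\label{star}
\E\,h^*_{r-a}(X)\le rFC^r\xi^{a-1-\Phi}.
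\end{equation}
The case $r=0$ is trivial. For $r\ge1$ and $k=r-a$, sum \eqref{les} over $\ell\in\cT(X)$. For $\ell\notin\cT(X')$ use the bound $\dim N^\ell\le h_k^0(X')$. The set $\cT(X')$ is determined by $\cF$, so we may sum the inequality of Lemma \ref{oneblock} over $\ell\in\cT(X')$. With \eqref{primes}, this yields
\begin{align*}
\E\,h_k^*(X)\le{}&\xi^{1-f}\,\E\,h_k^*(X')+\sum_Jc_J\,\E\,h^*_{k-1}(Y_J)+\sum_v\E\,h^*_{k-1}(X_v)\\
&+F\Big(\E\,h_k^0(X')+\sum_Jc_J\,\E\,h^0_{k-1}(Y_J)+\sum_v\E\,h^0_{k-1}(X_v)\Big).
\end{align*}
By induction, the first line on the right is at most $(r-1)FC^r\xi^{a-1-\Phi}$. By part (1), the second is at most $FC^r\xi^{a-1-\Phi}$. This proves \eqref{star}.

If $h_{r-a}(X)\ne0$ over some field, then $h^0_{r-a}(X)+h^*_{r-a}(X)\ge1$. Since $1+rF\le(3C)^r$, Markov's inequality completes the proof.
\end{proof}

\section{Independent Domination and Projective Dimension}\label{domination}

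To apply Theorem \ref{meta}, we bound the depth of an arbitrary complex $X$ in terms of partite pieces of its links. Let $V_1,\ldots,V_K$ be disjoint subsets of the ground set, again called blocks. For $\sigma\in X$ and a set $Q$ of blocks disjoint from $\sigma$, let $P(\sigma,Q)$ be the complex of partial transversals $\pi$ of the blocks in $Q$ such that $\sigma\cup\pi\in X$.

\begin{lemma}\label{reduce}
Let $a\ge1$. Suppose that $h_j(P(\sigma,Q))=0$ whenever $|\sigma|+|Q|=K$ and $j\le|Q|-a$. Then $\depth S/I_X\ge K-a+1$.
\end{lemma}

\begin{proof}
We first show, by induction on $|Q|$, that
\begin{equation}\label{more}
h_j(P(\sigma,Q))=0\quad\text{whenever }|\sigma|+|Q|\ge K\text{ and }|\sigma|+j\le K-a.
\end{equation}
If $|\sigma|>K$ then $j<0$, and if $|\sigma|+|Q|=K$ this is the hypothesis. Otherwise $Q$ is nonempty. Remove a block $V_i$ from it to get $Q'$. As in \eqref{les},
\[
h_j(P(\sigma,Q))\le h_j(P(\sigma,Q'))+\sum_{v}h_{j-1}(P(\sigma\cup\{v\},Q')),
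\]
where $v$ runs over the elements of $V_i$ with $\sigma\cup\{v\}\in X$. Every term on the right vanishes by induction.

Now fix $\tau\in X$. Define the \emph{core} of a face $\omega\supseteq\tau$ to consist of $\tau$, the vertices of $\omega$ that lie in no block, and the vertices of $\omega$ that share a block with another vertex of $\omega$. Passing to a subface containing $\tau$ can only shrink the core, so the size of the core filters the chain complex of $\lk_X\tau$. The faces with a given core $\sigma$ are the sets $\sigma\cup\pi$ with $\pi\in P(\sigma,Q_\sigma)$, where $Q_\sigma$ is the set of all blocks disjoint from $\sigma$. The quotients of the filtration are thus direct sums of shifted chain complexes of the $P(\sigma,Q_\sigma)$, and
\[
h_j(\lk_X\tau)\le\sum_\sigma h_{j+|\tau|-|\sigma|}(P(\sigma,Q_\sigma)).
\]
Since $|\sigma|+|Q_\sigma|\ge K$, the right side vanishes for $|\tau|+j\le K-a$ by \eqref{more}. Now apply Theorem \ref{hochster}.
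\end{proof}

For the rest of this section, $G=G_s(n,p)$ and $K$ is the largest integer with
\[
w\binom{K-1}{s-1}\le(1-\zeta)\Lambda.
\]
By \eqref{binom}, $(1-\zeta)L\le K\le L+s+1\le2L$.

\begin{proposition}\label{lower}
Let $a_0=\lceil3L/\Lambda\rceil$.
\begin{enumerate}
\item Over any fixed field, w.h.p.\ $\depth(G)\ge K-a_0+1$.
\item W.h.p.\ $\depth(G)\ge K-a_0$ over every field.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $K$ disjoint blocks of size $m=\lfloor D/2\rfloor$. This is possible because $Km\le LD=n$. Let $Q$ be a set of $r$ blocks, and let $\sigma$ be a set of $K-r$ vertices outside them. Call a nonempty partial transversal $e$ of $Q$ forbidden if $e\cup e'$ is an edge of $G$ for some $e'\subseteq\sigma$. Different sets $e$ involve different potential edges. So this defines a random partite complex with rates $w_J=w\binom{K-r}{s-|J|}$, and it equals $P(\sigma,Q)$ whenever $\sigma$ is independent. Each load is
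\[
w\sum_{j=1}^s\binom{r-1}{j-1}\binom{K-r}{s-j}=w\binom{K-1}{s-1}\le\Lambda-2s(\log\Lambda)^2.
\]

We use Theorem \ref{meta} with $\eta=1/\Lambda$ and $\lambda=\Lambda-4\log\Lambda$. Each load is at most $\lambda-s(\log\Lambda)^2$, so $f_i\le1/\Lambda$ and we may take $\Phi=2L/\Lambda$. Also $\lambda/(1-\eta)\le\lambda+1$, whence
\[
\log(1/\xi)\ge me^{-\lambda-1}\ge\Lambda^3,\qquad \xi^{a_0-\Phi}\le e^{-\Lambda^2L},\qquad C\le D^{2s}.
\]
There are at most $(2D)^{2L}\,2^K(K+1)=e^{O(\Lambda L)}$ triples $(\sigma,Q,j)$ to consider in Lemma \ref{reduce}, and $(3C^2)^K=e^{O(\Lambda L)}$. The implied constants depend only on $s$. By part (1) of Theorem \ref{meta} and Markov's inequality, the hypothesis of Lemma \ref{reduce} with $a=a_0$ fails over a fixed field with probability at most
\[
\exp\big(O(\Lambda L)-\Lambda^2L\big)\le e^{-L}.
\]
By part (2), the same bound holds for the probability that it fails with $a=a_0+1$ over some field.
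\end{proof}

The upper bound on $i(G)$ is the usual greedy one.

\begin{observation}\label{greedy}
For each integer $k\ge0$, the variable $i(G)$ is stochastically at most $k+B$, where $B$ is binomial with $n$ trials and success probability $\exp(-w\binom{k}{s-1})$.
\end{observation}

\begin{proof}
Scan the vertices in order, and accept a vertex if it forms no edge with those already accepted. The result is a maximal independent set. Each test inspects new $s$-sets. Once $k$ vertices have been accepted, each later vertex is accepted with conditional probability at most $\exp(-w\binom k{s-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maindepth}]
The first inequality follows from Proposition \ref{lower}(2), since $K-a_0\ge(1-2\zeta)L-1$. The second holds for every clutter. For the third, take $k=\lceil(1+\zeta)L\rceil+s$ in Observation \ref{greedy}. By \eqref{binom}, $\E B\le Le^{-\zeta\Lambda}$. With $t=\lceil\zeta L\rceil$ we get
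\[
\PP(B\ge t)\le(e\,\E B/t)^t\le\Lambda^{-t}\le1/(\Lambda t)\le1/L.
\]
So w.h.p.\ $i(G)\le k+t-1\le(1+2\zeta)L+s+1$.
\end{proof}

For dense clutters the errors are small enough to give an exact formula. It is the same formula that holds for chordal graphs (see \cite{ds}).

\begin{corollary}\label{exact}
Fix $s\ge3$, $0<p\le0.99$, and a field. Then w.h.p.\ $G=G_s(n,p)$ satisfies $n-i(G)\le\pd(G)\le n-i(G)+1$. For $n$ outside a set of logarithmic density zero, w.h.p.
\[
\pd(G)=n-i(G).
\]
\end{corollary}

\begin{proof}
Here $L$ has order $(\log n)^{1/(s-1)}$ and $\Lambda=\log n-O(\log\log n)$. Thus $a_0=1$, and w.h.p.\ $K\le\depth(G)\le i(G)$ by Proposition \ref{lower}(1). Put $y_j=w\binom j{s-1}$. By the choice of $K$ we have $y_K\ge\log n-O((\log\log n)^2)$. Also $y_{K+1}-y_K=w\binom K{s-2}$ is at least a constant times $\sqrt{\log n}$.

Observation \ref{greedy} gives $\PP(i(G)>j)\le ne^{-y_j}$. So w.h.p.\ $i(G)\le K+1$, and w.h.p.\ $i(G)\le K$ unless $y_K\le\log n+\log\log n$. In the latter case $\log n$ lies within $O((\log\log n)^2)$ of some $y_j$. Only $O(\sqrt x)$ of the $y_j$ lie below $x$, so these $n$ have logarithmic density zero.
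\end{proof}

\section{Induced Matchings and Regularity}\label{regularity}

In this section $G=G_s(n,p)$, $0<\eps\le1/2$, and $A=s^{1/(s-1)}L$. Implied constants may depend on $s$ and $\eps$, but not on $d_0$. Note that $R=\frac{s-1}sA$ and $L\le R\le A\le2L$, and that
\begin{equation}\label{defA}
\frac{wy^s}{s!}=\Lambda y\Big(\frac yA\Big)^{s-1}\qquad\text{for all }y\ge0.
\end{equation}

The upper bound has two steps. We first confine a high-dimensional cycle, up to a small error, to $O(L)$ vertices. We then cover the independent sets on these vertices, again up to a small error, by boundedly many sets of size at most about $A$. On each of these, Observation \ref{tools}(1) applies.

Call a family of $k$-sets \emph{strongly connected} if any two members are joined by a sequence of members in which consecutive sets share $k-1$ elements. Put
\[
t=\lceil\eps L/4\rceil,\qquad T=\lceil48/\eps^2\rceil,\qquad c=T+4.
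\]
The next lemma is an overlap gap argument in the sense of Gamarnik and Sudan \cite{gs}. The excluded configuration is adapted from Wein \cite{wein}.

\begin{lemma}\label{confine}
W.h.p.\ the following holds for all $(1+\eps)L\le k\le4L$. Every nonempty strongly connected family of independent $k$-sets has a subfamily whose union $U$ satisfies $L\le|U|\le cL$, such that each member of the family has fewer than $t$ vertices outside $U$.
\end{lemma}

\begin{proof}
Consider sequences of $k$-sets $\sigma_0,\ldots,\sigma_T$ in which each $\sigma_j$ with $j\ge1$ has exactly $t$ new vertices, meaning vertices outside $\sigma_0\cup\cdots\cup\sigma_{j-1}$. Their number is at most
\[
\binom nk\left(\binom nt2^{k+Tt}\right)^T\le\exp\big((k+Tt)\Lambda+O(L)\big).
\]
Each such $\sigma_j$ contains $t\binom{k-t}{s-1}$ sets of size $s$ with exactly one new vertex, and these sets are distinct for different $j$. By \eqref{binom}, all the $\sigma_j$ are independent with probability at most $\exp(-Tt(1+\eps/2)\Lambda)$. Since $Tt\eps/2\ge6L$, the expected number of such sequences of independent sets is at most $\exp(-2\Lambda L+O(L))$. So w.h.p.\ there is none, for any $k$ in the range.

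Given a strongly connected family, let $\sigma_0$ be any member. Suppose $\sigma_0,\ldots,\sigma_{j-1}$ have been chosen, with union $U$. If some member has at least $t$ vertices outside $U$, then a path to it from $\sigma_0$ contains a member with exactly $t$, which we take as $\sigma_j$. This process must stop before $\sigma_T$ is chosen, and then $U$ is as required.
\end{proof}

The second step is a container statement in the spirit of \cite{bms} and \cite{st}. We derive it from the weak regularity lemma for hypergraphs (see \cite{chung}), which says the following. For each $\gamma>0$ there is a $g_0$ such that every $s$-uniform clutter with enough vertices has a vertex partition into $g$ parts, with $1/\gamma\le g\le g_0$ and sizes differing by at most one, in which all but at most $\gamma g^s$ of the $s$-sets of parts are \emph{regular}. Here $s$ parts are regular if the density of edges with one vertex in each changes by at most $\gamma$ on passing to any subsets of relative size at least $\gamma$.

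Choose $\gamma>0$ with $2^{s+1}(s-1)!\,c^s\gamma\le\eps/4$, and let $g_0$ be the corresponding constant.

\begin{lemma}\label{containers}
W.h.p.\ every independent set has at most $(1+\eps)A$ vertices, and every vertex set $U$ with $L\le|U|\le cL$ has a partition $U_1,\ldots,U_g$ with $g\le g_0$ and the following property. For each independent $\sigma\subseteq U$, the parts with $|\sigma\cap U_i|>\gamma|U_i|$ have total size at most $(1+\eps)A$.
\end{lemma}

\begin{proof}
Put $\delta=\gamma(\gamma/(2g_0))^s$. Call a vertex set $Y$ of size $y$ \emph{bad} if $(1+\eps)A<y\le cL$ and there are at most $1/\delta$ independent subsets of $Y$ that between them contain all but at most $2^{s+1}\gamma(cL)^s$ of its $s$-subsets. For given $y$, there are at most $\exp(\Lambda y+O(y))$ choices of $Y$ and the subsets. By \eqref{defA}, $w\binom ys\ge(1+3\eps/4)\Lambda y$. By the choice of $\gamma$, $w\,2^{s+1}\gamma(cL)^s\le\eps\Lambda y/4$. So the chosen subsets are all independent with probability at most $\exp(-(1+\eps/2)\Lambda y)$, and w.h.p.\ no set is bad. This includes the first assertion.

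Now fix $U$. Choose independent subsets of $U$ one after another, each containing more than $\delta|U|^s$ sets of size $s$ that lie in no earlier one, for as long as possible. At most $1/\delta$ are chosen. Let $G'$ be the clutter of those $s$-subsets of $U$ that lie in none of them. Every independent set of $G$ inside $U$ then contains at most $\delta|U|^s$ edges of $G'$. Let $U_1,\ldots,U_g$ be a regular partition for $G'$.

Let $\sigma\subseteq U$ be independent, and let $Y$ be the union of the parts with $|\sigma\cap U_i|>\gamma|U_i|$. Any regular $s$-set of these parts has density at most $2\gamma$, since otherwise $\sigma$ would contain more than $\gamma(\gamma|U|/(2g_0))^s=\delta|U|^s$ edges of $G'$. Count separately the edges of $G'$ in $Y$ that cross regular $s$-sets of parts, those that cross irregular ones, and those with two vertices in one part. The total is at most
\[
(2+2^s+2)\gamma|U|^s\le2^{s+1}\gamma(cL)^s.
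\]
As $Y$ is not bad, $|Y|\le(1+\eps)A$.
\end{proof}

\begin{proposition}\label{regupper}
W.h.p.\ $\reg(G)\le(1+2\eps)R$ over every field.
\end{proposition}

\begin{proof}
Assume the conclusions of both lemmas. Let $X=\ind(G)[W]$ for some $W$, let $k>(1+2\eps)R$, and let $z$ be a nonzero cycle supported on faces of $X$ with $k$ vertices. We must show that $z$ is a boundary in $X$. The restriction of $z$ to a strongly connected component of its support is again a cycle, so we may assume that the support is strongly connected. By Lemma \ref{containers}, $k\le4L$. Let $U\subseteq W$ be given by Lemma \ref{confine}, and partition it as in Lemma \ref{containers}.

For $H\subseteq[g]$ put $U_H=\bigcup_{i\in H}U_i$, and call $H$ \emph{small} if $|U_H|\le(1+\eps)A$. Let $X_H$ consist of the faces of $X$ that have fewer than $t$ vertices outside $U$ and at most $\gamma|U_i|$ vertices in $U_i$ for each $i\notin H$. Then $X_H\cap X_{H'}=X_{H\cap H'}$, and $z$ is supported on the union of the $X_H$ with $H$ small.

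Let $H$ be small, and filter $X_H$ by the number of vertices outside $U_H$. The quotients are direct sums of the chain complexes of
\[
\{\pi\subseteq U_H:\tau\cup\pi\text{ is independent}\},
\]
shifted by $|\tau|$, where $\tau$ runs over the faces of $X_H$ disjoint from $U_H$. We have $|\tau|\le t+\gamma cL$, and the minimal non-faces of these complexes have at most $s$ elements. By Observation \ref{tools}(1), $h_j(X_H)=0$ for $j>(1+\eps)R+t+\gamma cL$. Since
\[
(1+\eps)R+t+\gamma cL+2^{g_0}\le(1+2\eps)R<k,
\]
Observation \ref{tools}(2) shows that the union of these $X_H$ has $h_k=0$. So $z$ is a boundary there, and hence in $X$.
\end{proof}

The lower bound combines the second moment method with concentration, an idea due to Frieze \cite{frieze}. For graphs it is a theorem of Cooley, Dragani\'c, Kang and Sudakov \cite{cdks}.

Let $M$ be a clutter consisting of $k$ disjoint edges, with $sk\le n/2$. Let $Y_k$ count the injections of its vertex set into that of $G$ that are isomorphisms onto an induced subclutter. We claim that
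\begin{equation}\label{second}
\frac{\E Y_k^2}{(\E Y_k)^2}\le\sum_{B\subseteq V(M)}(s!\,k)^b(sk)^{u-sb}\Big(\frac2n\Big)^up^{-b}\exp\Big(w\binom us\Big),
\end{equation}
where $u=|B|$ and $b$ is the number of edges of $M$ inside $B$. Indeed, fix one injection, and let $B$ be the set of vertices that a second injection sends into the image of the first. If both are to count, the $b$ edges in $B$ must go to edges of the first copy. This leaves at most $(s!\,k)^b(sk)^{u-sb}$ maps on $B$. Each is the restriction of at most a fraction $(2/n)^u$ of all injections. The last two factors account for the $s$-sets that the two copies share.

\begin{proposition}\label{reglower}
W.h.p.\ $(s-1)\nu(G)\ge(1-3\eps)R$.
\end{proposition}

\begin{proof}
Take $k=\lfloor(1-\eps)A/s\rfloor$, so that $k\le L$. We have $1/p\le5/w\le L^{s-1}$ by \eqref{defL}, and $w\binom us\le(1-\eps)\Lambda u$ for $u\le sk$ by \eqref{defA}. So each term of \eqref{second} is at most $(2sD^{-\eps})^u$, and
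\[
\PP(\nu(G)\ge k)\ge\frac{(\E Y_k)^2}{\E Y_k^2}\ge\exp(-2s^2D^{-\eps}k).
\]
Group the potential edges into $n$ independent coordinates according to their largest vertex. Changing one coordinate changes $\nu(G)$ by at most $1$, and the event $\nu(G)\ge k$ can always be certified by $sk$ coordinates. Under these conditions Talagrand's inequality \cite[Theorem 7.7.1]{as} states that
\[
\PP\big(\nu(G)\le k-x\sqrt{sk}\big)\,\PP(\nu(G)\ge k)\le e^{-x^2/4}.
\]
With $x=\eps\sqrt{k/s}$ we obtain
\[
\PP(\nu(G)\le(1-\eps)k)\le\exp\Big(2s^2D^{-\eps}k-\frac{\eps^2k}{4s}\Big).
\]
This tends to $0$, because $D$ is large and $k\to\infty$.
\end{proof}

Theorem \ref{mainreg} follows from Propositions \ref{regupper} and \ref{reglower}, applied with $\eps/3$ in place of $\eps$.

\section{Connectivity and Homology of Random Independence Complexes}\label{homology}

We now translate the algebraic results into topology.

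\begin{corollary}\label{window}
Under the hypotheses of Theorems \ref{maindepth} and \ref{mainreg}, w.h.p.\ $\tilde H_{j-1}(\ind(G);\mathbb Z)=0$ for all $j$ outside the range
\[
(1-2\zeta)L-1\le j\le(1+\eps)R.
\]
If $s=2$, then $R=L$, and w.h.p.\ $\ind(G)$ is $(\lceil(1-2\zeta)L\rceil-3)$-connected.
\end{corollary}

\begin{proof}
By Theorem \ref{hochster}, $h_j(\ind(G))=0$ outside this range over every field. The universal coefficient theorem gives the first claim.

For $s=2$, w.h.p.\ any four vertices of $G$ have a common non-neighbor other than themselves, since $n^4(1-10^{-8})^{n-4}\to0$. Then $\ind(G)$ is connected, and each path of three edges in it is homotopic, with endpoints fixed, to a path of two. Every loop thus shortens to one with at most three edges, which is null-homotopic because $\ind(G)$ is a flag complex. So $\ind(G)$ is simply connected, and the Hurewicz theorem applies.
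\end{proof}

A sparse random graph has isolated vertices, so its independence complex is a cone, and the depth and regularity are detected by links and induced subcomplexes. For constant $p$, the complex itself has homology. We find it as Kahle \cite{k09} does in bounded dimension, on a cross-polytope that contains a facet of the complex.

\begin{proposition}\label{nonzero}
Fix $0<p\le0.99$, put $q=1-p$, and let $k$ be the largest integer with $nq^k\ge(\log n)^{2/3}$. Then w.h.p.\ $G=G_2(n,p)$ satisfies $\tilde H_{k-1}(\ind(G);\mathbb Z)\ne0$.
\end{proposition}

\begin{proof}
Put $\mu=nq^k$. Then $k$ has order $\log n$, and $\mu$ has order $k^{2/3}$. In \eqref{second}, $u-b$ is the number of edges of $M$ that meet $B$, so $u-b\le\min\{u,k\}$. The terms with a given $u$ therefore sum to at most
\[
\binom{2k}{u}(2k)^{\min\{u,k\}}\Big(\frac2p\Big)^u\Big(\frac{(n/\mu)^{u/(2k)}}{n}\Big)^u.
\]
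For $u\le1.9k$ this is at most $(8k^2n^{-0.05}/p)^u$. For $u>1.9k$ it is at most $O(1)^kk^k\mu^{-1.9k}\le k^{-k/5}$. Hence $\E Y_k^2=(1+o(1))(\E Y_k)^2$, and w.h.p.\ $Y_k\ge\frac12\E Y_k$.

Condition on one given copy of $M$ being induced. Among the $2^k$ sets that contain one end of each of its edges, let $Z$ count those that are maximal independent sets of $G$. Each is maximal with probability $(1-q^k)^{n-2k}$. Two of them that differ on $j$ edges are both maximal with probability $(1-2q^k+q^{k+j})^{n-2k}$. Splitting the sum at $j=k/4$ and using Hoeffding's inequality,
\[
\frac{\E Z^2}{(\E Z)^2}\le2^{-k}\sum_j\binom kj\exp(2\mu q^j)\le\exp(2\mu q^{k/4})+e^{-k/8+2\mu}=1+o(1).
\]
So $\PP(Z=0)=o(1)$, and the expected number of induced copies with $Z=0$ is $o(\E Y_k)$. Therefore w.h.p.\ some induced copy has $Z>0$. This copy spans a sphere of dimension $k-1$ in $\ind(G)$. Its fundamental cycle has coefficient $\pm1$ on a facet of $\ind(G)$, so it is not a boundary.
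\end{proof}

\begin{proof}[Proof of Corollary \ref{almostall}]
For $s=2$ and $p=1/2$ we have $L=R=\log_2n-O(\log\log n)$ and $\zeta L=O((\log\log n)^2)$. Part (1) follows from Theorems \ref{maindepth} and \ref{mainreg}. Part (2) follows from Corollary \ref{window} and Proposition \ref{nonzero}.
\end{proof}

\section{Concluding Remarks}\label{remarks}

Corollary \ref{exact} leaves out graphs. For $s=2$ the numbers $w\binom j{s-1}$ have constant gaps, and these are smaller than our error term.

\begin{question}
Does almost every graph satisfy $\pd(G)=n-i(G)$ over every field?
\end{question}

Our upper bound on the regularity passes through the regularity lemma, so its error term is much weaker than the one for depth.

\begin{question}
How large is $\reg(G)-\nu(G)$ for almost every graph? Is it $O(\log\log n)$?
\end{question}

Finally, Lemma \ref{oneblock} relies on the independence of the edges at a new vertex. The arguments here therefore do not cover random regular graphs, and it would be interesting to know whether a random $d$-regular graph also has depth about $n(\log d)/d$ in every characteristic.

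\end{document}
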